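\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\normalfont\Large\scshape\filcenter}{\thesection.}{0.7em}{}
\titleformat{\subsection}{\normalfont\large\itshape}{\thesubsection.}{0.6em}{}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\theoremstyle{plain}
\newtheorem{proposition}{\scshape Proposition}
\newtheorem{lemma}{\scshape Lemma}
\newtheorem{corollary}{\scshape Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{\scshape Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Geo}{\mathscr A}
\newcommand{\Cw}{\mathsf C_W}
\newcommand{\Var}{\operatorname{Var}}
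\newcommand{\ext}[1]{{\textstyle\bigwedge}^{#1}}

\title{\scshape No More News Needed:\\ Identifying Forward-Looking Counterfactuals\\ with Finitely Many Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.88\textwidth}
\small
Counterfactuals that respect the Lucas critique are known to be identified by the responses to policy news shocks at every horizon. Researchers have only a few shocks, so they settle for approximations, both in time-series policy evaluation and in panel estimates of partial-equilibrium effects. We show that finitely many shocks can be exactly enough. In a linear rational-expectations economy with $q$ instruments and $p$ independent forecast errors, $p+q+1$ generic policy shocks identify the effects of every determinate policy rule at every horizon. The count does not depend on the number of lags or hidden states, provided that explosive hidden dynamics would show in the data. No knowledge of the model, the baseline rule, or the news content of the shocks is used. We prove that the count cannot be lowered when $p\geq1$. The researcher need not even know $p$: in any linear economy, a rank test on the responses is generically passed if and only if there are at least $p+q+1$ shocks. The counterfactual is a smooth function of the responses, which gives root-$T$ estimation and a panel IV design for the exact forward-looking partial-equilibrium effect.

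\medskip
\noindent\textsc{Keywords:} Lucas critique, policy counterfactuals, news shocks, partial-equilibrium effects, panel local projections.

\noindent\textsc{JEL Classification:} C32, C33, E52, E61.
\end{minipage}
\end{center}

\section{Introduction}

Many questions in macroeconomics concern the response to a shock under a policy that was not the one in place. A central bank asks what another interest-rate rule would have delivered. A researcher with regional data asks what government spending would have done had the interest rate not moved. \citet{simszha2006} answer such questions by adding a policy surprise in every period, which leaves private agents perpetually mistaken. \citet{mckaywolf2023} remove this defect by using only shocks that are announced at the outset. Their counterfactual is robust to the Lucas critique, but it takes one news shock for each instrument and each horizon.

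The empirical literature offers a few shocks, so this requirement is rarely met. The usual response is to enforce the rule as well as the available shocks allow, or to fill the gap with a structural model. \citet{wangzhang2026} face the same obstacle in their HELP-IV design for dynamic partial-equilibrium effects. When outcomes are forward-looking and news shocks are few, they identify an information-constrained effect, and they note that their diagnostic does not bound its distance from the effect of interest. This paper determines how many shocks are needed. The answer depends on the number of variables that agents forecast, and not on the horizon.

The idea is that a surprise differs from an announcement in one respect only: it makes earlier forecasts wrong. If agents forecast $p$ variables, a combination of shocks that satisfies $p$ linear restrictions creates no forecast error. We call such a combination \emph{neutral}. It has the same effects whether it arrives unexpectedly or is announced in advance, so it may be used at every date without misleading anyone. Let $w^0$ be the baseline response to the shock of interest, let the columns of $W$ be the responses to the available policy shocks, and let $L$ delay a path by one period. We construct the counterfactual as
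\begin{equation}
w^*=w^0+Wb+\boxed{\sum_{s\geq0}L^sWa_s},\qquad\text{with every $a_s$ neutral.}
\label{eq:intro}
\end{equation}
The term $Wb$ is the date-0 offset of McKay and Wolf. The boxed term is the sequence of offsets of Sims and Zha, confined to the combinations for which it is exact.

The difficulty is that forecast errors are not observed. The researcher does not know which variables are forecast, how many there are, or whether they appear in the data. Our main result, Proposition~\ref{prop:main}, shows that the responses reveal the neutral combinations. They are read off the kernel of a matrix of cross products of the responses. With $q$ instruments and generic shocks, this kernel is nonzero if and only if there are at least $p+q+1$ shocks, and it then determines the counterfactual. The rank test is valid in every linear economy, including those with $p=\infty$, so it needs no prior bound on $p$.

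We then show that the count is sharp. On an open set of menus of $p+q$ shocks, every counterfactual beyond the reach of the date-0 offset is unidentified (Proposition~\ref{prop:lower}). With one instrument, genericity can be replaced by rank conditions that autoregressive shocks and pure news shocks satisfy (Proposition~\ref{prop:single}). In the textbook New Keynesian model, any four autoregressive monetary shocks of different persistence identify every determinate rule, and three do not. Finally, we give a smooth formula for the weights in \eqref{eq:intro}. It yields root-$T$ estimation and a version of HELP-IV that recovers the exact forward-looking effect.

The results have two limits. First, exact recovery requires a finite $p$, which heterogeneous-agent models need not have. For such models we prove only that the test generically fails, and that the error of our formula is of the order of the distance to a given model with finite $p$. Second, our results are population and large-sample statements, and we offer no evidence on precision in macroeconomic samples.

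\subsection{Related literature}

The closest work is the sufficient-statistics approach to policy evaluation \citep{mckaywolf2023,barnichonmesters2023,wang2024}. With finitely many shocks, its exact, anticipation-consistent results cover the finite-dimensional set of experiments that those shocks span. \citet{caravello2024} extrapolate beyond this span with structural models, and \citet{wangzhang2026} project onto it. Our contribution is exact identification of the whole infinite-dimensional set, with a test for when this is possible and a matching lower bound.

A second approach identifies the private-sector equations. \citet{beraja2023} combines the reduced form with restrictions on each equation, under a rank condition stated by \citet{keranen2026}. \citet{barnichonmesters2020} estimate a specified equation using lagged shocks as instruments. These methods require the researcher to say which leads and lags enter. We impose no exclusion restriction or lag order, and we allow hidden variables. That a rational-expectations model is a backward-looking system up to finitely many forecast errors is classical \citep{blanchardkahn1980,hansensargent1980,whiteman1983,sims2002}. We use this fact for identification instead of for solving a known model.

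Several of our tools come from other fields. Representing all trajectories of a system through observed ones is the theme of \citet{willems2005}, who treat causal systems of finite order. The cross products resemble the cross relations of blind channel identification \citep{xu1995}. Linearizing minors to find low-rank elements of a subspace follows \citet{delathauwer2006} and \citet{johnston2023}. The maximal-rank step in Lemma~\ref{lem:wedge} is adapted from the theory of locally linearly dependent operators \citep{amitsur1965,bresarsemrl1999}. The count $2\bar p+1$ in Proposition~\ref{prop:single} parallels rational interpolation \citep{antoulas1986}.

\medskip
Section~\ref{sec:env} describes the environment, and Section~\ref{sec:id} states the identification results. Section~\ref{sec:est} treats estimation, Section~\ref{sec:app} gives two applications, and Section~\ref{sec:concl} concludes. The appendices contain the proofs.

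\section{Forward-looking economies}
\label{sec:env}

This section defines the counterfactual and the data (Section~\ref{sec:target}). It then introduces the integer that governs identification and relates it to standard models (Section~\ref{sec:dimension}).

\subsection{Environment and the identification target}
\label{sec:target}

The economy is at its steady state until an announcement at date 0. The researcher observes $n$ variables. A \emph{path} is a square-summable sequence $w=(w_0,w_1,\ldots)$ of their deviations from the steady state, and $\ell^2_n$ is the space of paths. We identify a path with the power series $w(L)=\sum_tw_tL^t$, so that products are convolutions.

Let $\F$ be the field of formal series $\sum_{t\geq t_0}f_tL^t$ with real coefficients and $t_0\in\mathbb Z$. The \emph{rank} of a set of paths is the dimension of its span over $\F$. Unless $\F$ is mentioned, dimension and linear independence refer to $\R$. A nonzero path and its delays, for example, span a space of infinite dimension and of rank one.

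An \emph{economy} is the set $\K\subset\ell^2_n$ of paths that are consistent with private-sector behavior after some policy announcement. In \citet{mckaywolf2023}, $\K=\Theta\ell^2_q$, where the operator $\Theta$ maps news about deviations from the baseline rule into responses. We need only the following.

\begin{assumption}[A linear economy with $q$ instruments]
\label{ass:linear}
$\K$ is a linear subspace of $\ell^2_n$, $1\leq q<n$, and every subspace of finite codimension in $\K$ has rank at least $q$.
\end{assumption}

The rank requirement says that policy has $q$ independent levers. It holds, for example, if policy can give $q$ of the observed variables any finitely supported path (Appendix~\ref{app:prelim}).

Let $w^0$ be the response to the shock of interest under the baseline rule. By linearity, the paths that are consistent with private-sector behavior after this shock form the set $w^0+\K$. A \emph{rule} is a bounded linear operator $\Pol:\ell^2_n\to\ell^2_q$, which may involve leads and lags. The target is the \emph{counterfactual}
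\begin{equation}
w^*\in w^0+\K,\qquad \Pol w^*=0.
\label{eq:target}
\end{equation}
The rule is \emph{determinate} in $\K$ if it maps $\K$ one-to-one onto $\ell^2_q$, in which case $w^*$ exists and is unique.

The data are $w^0$ and a \emph{menu} $W=(w^1,\ldots,w^M)\in\K^M$ of responses to $M$ policy shocks. Each shock may be an unknown mixture of contemporaneous and news shocks. A property holds for \emph{generic} menus if it holds wherever some polynomial in finitely many entries of $W$ is nonzero, and this polynomial does not vanish on all of $\K^M$. The menus with such a property include an open and dense set. If the loadings of the shocks on news at different horizons are independent draws with densities, the property has probability one (Lemma~\ref{lem:generic}).

\subsection{The forward dimension}
\label{sec:dimension}

In a backward-looking economy, all responses are distributed lags of $q$ basic ones, so $\K$ has rank $q$. We measure the departure from this case by the \emph{forward dimension}
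\begin{equation}
p=\min_V\ \dim\bigl(\K/(\K\cap V)\bigr)\in\{0,1,\ldots,\infty\},
\label{eq:p}
\end{equation}
where $V$ ranges over the $\F$-subspaces of $\F^n$ of rank $q$. When $p$ is finite, only one $V$ gives a finite value in \eqref{eq:p}. Indeed, the intersection of two such spaces contains a subspace of finite codimension in $\K$, and so has rank $q$ by Assumption~\ref{ass:linear}. We call this $V$ the \emph{neutral space}.

To interpret $p$, consider a private sector in the form of \citet{sims2002},
\begin{equation}
\Gamma_w(L)w_t+\Gamma_x(L)x_t=\Pi\eta_t+\text{non-policy shocks}.
\label{eq:sims}
\end{equation}
Here $x_t$ is a vector of hidden variables of any finite length, and $\eta_t\in\R^{\bar p}$ collects one-step forecast errors. The matrix $[\Gamma_w\ \Gamma_x]$ has $q$ fewer rows than columns and full row rank over $\F$. Lags may be infinite, with geometrically decaying coefficients. After an announcement, forecasts are wrong at date 0 only. Hence $\K$ consists of the $w$ for which $\Gamma_ww+\Gamma_xx=\Pi\eta_0$, for some square-summable $x$ and some constant $\eta_0$.

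We call an economy \emph{regular} if it can be written without hidden variables as
\begin{equation}
\K=\{w\in\ell^2_n:\ A(L)w(L)\in B(L)\R^{\bar p}\},
\label{eq:regular}
\end{equation}
where $A$ is $(n-q)\times n$ with full row rank over $\F$, and $A$ and $B$ decay geometrically.

\begin{proposition}[Forecast errors and the forward dimension]
\label{prop:structure}
\leavevmode
\begin{enumerate}
\item The economy \eqref{eq:sims} has $p\leq\bar p$. It is regular if $\Gamma_x$ has full column rank at every point of the closed unit disc.
\item A regular economy satisfies Assumption~\ref{ass:linear} and has $V=\ker A$ and $p=\dim A\K$. It has a \emph{basis}: geometrically decaying matrices $\Xi$ $(n\times q)$ and $\Lambda$ $(n\times p)$, with $\Xi$ of full column rank on the closed unit disc, such that each element of $\K$ can be written uniquely as
\begin{equation}
\Xi a+\Lambda b,\qquad a\in\ell^2_q,\quad b\in\R^p.
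\label{eq:basis}
\end{equation}
For every basis, $V\cap\ell^2_n=\Xi\ell^2_q$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:structure} contains the proof. The condition on $\Gamma_x$ is detectability: a hidden variable cannot explode while the observed variables remain stable. Habits, indexation, adjustment costs, and other backward-looking states do not raise the bound on $p$. Equation \eqref{eq:basis} says that all news shocks, at all horizons, are built from $q$ neutral shocks, which may be delayed freely, and $p$ further shocks at date 0.

\section{Identification with finitely many shocks}
\label{sec:id}

We first explain how the data reveal the neutral combinations and state the main result (Sections~\ref{sec:test} and~\ref{sec:main}). We then show that the number of shocks cannot be reduced (Section~\ref{sec:lower}) and dispense with genericity for a single instrument (Section~\ref{sec:single}).

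\subsection{The cross-product test}
\label{sec:test}

When $p$ is finite, the neutral combinations of a menu form the space
\[
N=\{c\in\R^M:\ Wc\in V\},\qquad\dim N\geq M-p.
\]
To see how they can be found, take one instrument $i$ and one outcome $y$. A Sims--Zha counterfactual based on shock $m$ uses the transfer function $y^m(L)/i^m(L)$. With forward-looking agents, this ratio varies from shock to shock. All nonzero neutral combinations, however, share one ratio. If $M\geq p+2$, there are two independent ones, $c$ and $d$, and the equality of their ratios reads
\begin{equation}
\sum_{m<m'}\omega_{mm'}\bigl(i^m(L)y^{m'}(L)-i^{m'}(L)y^m(L)\bigr)=0,
\label{eq:cross}
\end{equation}
with $\omega_{mm'}=c_md_{m'}-c_{m'}d_m$. This is a linear system in $\omega$, with one equation for each horizon.

In general, for each set $I$ of $q+1$ shocks, let $w_I$ collect the $(q+1)\times(q+1)$ minors of the matrix formed by their responses. Define the real-linear map
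\[
\Cw\,\omega=\sum_I\omega_Iw_I,\qquad\omega\in\ext{q+1}\R^M.
\]
The exterior product $c_0\wedge\cdots\wedge c_q$ lies in its kernel exactly when $Wc_0,\ldots,Wc_q$ have rank at most $q$. The kernel therefore contains $\ext{q+1}N$. We say that the menu \emph{passes the test} if the kernel is nonzero.

\subsection{The main result}
\label{sec:main}

The concern is that the kernel might contain other elements, so that shocks appear neutral when they are not. The next proposition rules this out in every linear economy.

\begin{proposition}[Identification with $p+q+1$ shocks]
\label{prop:main}
Suppose Assumption~\ref{ass:linear} holds, and fix $M$. The following statements hold for generic menus.
\begin{enumerate}
\item If $M\leq p+q$, and in particular if $p=\infty$, the menu fails the test.
\item If $M\geq p+q+1$, then $\dim N=M-p$ and $\ker\Cw=\ext{q+1}N\neq\{0\}$, and $V$ is the $\F$-span of $WN$. Thus $p$, $N$, $V$, and
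\[
\widehat\K=(W\R^M+V)\cap\ell^2_n
\]
are functions of the menu. Moreover $\K\subset\widehat\K$, and $\K=\widehat\K$ if the economy is regular.
\item If $M\geq p+q+1$, every regular economy with $q$ instruments and forward dimension at most $M-q-1$ that contains $w^1,\ldots,w^M$ also contains $\K$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:main} contains the proof. Its central step shows that a spurious element of the kernel at a generic menu would force almost all of $\K$, up to finitely many dimensions, into a space of too small a rank.

Parts (i) and (ii) give a procedure that uses no prior knowledge of $p$. The researcher runs the test. If the menu passes, she solves $\Pol w=0$ in $w^0+\widehat\K$. Every true counterfactual is among the solutions, so a unique solution must be the truth. In a regular economy the solution is unique for every determinate rule. The same menu serves for all rules, all shocks of interest, and all horizons. It also delivers optimal policy for any loss function in the observed variables, because $\K$ is the constraint set of that problem.

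Part (iii) is identification in the classical sense. Suppose that a rival regular economy of forward dimension at most $M-q-1$ reproduces the data and has a unique counterfactual under $\Pol$. The true counterfactual solves \eqref{eq:target} in the rival, so the two coincide. Here genericity is asked only of the true menu, and the rival may be chosen after seeing the data.

\subsection{Why fewer shocks are insufficient}
\label{sec:lower}

In a regular economy, call a menu of $p+q$ shocks \emph{basic} if it has the same real span as the columns of $[\Xi\ \Lambda]$ for some basis. A basic menu contains all that is needed to generate $\K$. What it lacks is any indication of which combinations are the neutral ones.

\begin{proposition}[Non-identification with $p+q$ shocks]
\label{prop:lower}
Let $\K$ be regular with $p\geq1$. The basic menus form a nonempty open set, in the $\ell^1$ norm, among the geometrically decaying menus of size $p+q$. Let $W$ be basic, let $\Pol$ be determinate in $\K$, and suppose that $w^*-w^0\notin W\R^{p+q}$. Then there are regular economies $\K_\varepsilon$, of forward dimension at most $p$, such that
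\begin{enumerate}
\item each $\K_\varepsilon$ contains the menu;
\item every rule that is determinate in $\K$ is determinate in $\K_\varepsilon$ for small $\varepsilon$;
\item for all small $\varepsilon\neq0$, the counterfactual in $w^0+\K_\varepsilon$ differs from $w^*$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:lower} contains the proof. By (i) and (ii), the rival economies have the same responses as the true one to the observed shocks, under any determinate baseline rule on the observed variables. A basic menu thus identifies only the counterfactuals that McKay and Wolf obtain from its span. The same conclusion applies to any smaller menu drawn from that span. An open set of failures meets every generic set, so $p+q+1$ is the exact threshold for generic identification.

\subsection{A single instrument}
\label{sec:single}

Models often feature shocks of special shapes, which a statement about generic menus may miss. With one instrument we can give explicit conditions. Call a menu \emph{spanning} if its responses are linearly independent and $\K\subset W\R^M+V$. A menu is \emph{standard} if the baseline rule is $P_0(L)w_t=\nu_t$, with $P_0$ geometrically decaying and determinate, and the shocks are of one of two kinds. Either they are pure news about $\nu$ at horizons $0,\ldots,M-1$, or they are $\nu^m_t=\rho_m^t$ with distinct $\rho_m\in(-1,1)$.

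\begin{proposition}[One instrument]
\label{prop:single}
Let $q=1$, let $\K$ be regular, and let $p\leq\bar p$.
\begin{enumerate}
\item Suppose the menu is spanning and either (a) $M\geq2\bar p+1$, or (b) $M\geq\bar p+2$ and $\K$ has rank $p+1$. Then every regular economy with one instrument and forward dimension at most $\bar p$ that contains the menu contains $\K$. In case (b), the conclusions of Proposition~\ref{prop:main}(ii) hold as well.
\item A standard menu is spanning if $M\geq p$, and basic if $M=p+1$. If $M\geq p+1$, its span contains a neutral response that vanishes nowhere on the closed unit disc.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:single} contains the proof. Case (a) holds in every regular economy, even with a single observed outcome. Case (b) attains the threshold when $\bar p=p$. Its rank condition asks that the $p$ forecast errors leave distinct traces on the observed variables, which is more plausible when many outcomes are observed.

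\section{Estimation}
\label{sec:est}

This section turns \eqref{eq:intro} into an explicit function of the responses.

\begin{assumption}[Rank conditions for estimation]
\label{ass:est}
\leavevmode
\begin{enumerate}
\item The menu satisfies the conclusions of Proposition~\ref{prop:main}(ii).
\item $W$ and $w^0$ are absolutely summable, and the neutral responses $Wc$, $c\in N$, span a $q$-dimensional subspace of $\mathbb C^n$ at each point of the closed unit disc.
\item $\Pol$ is determinate in $\widehat\K$.
\end{enumerate}
\end{assumption}

The construction has three steps. First, truncate $\Cw$ at a fixed horizon long enough to leave its kernel unchanged. Such a horizon exists because the domain is finite-dimensional. Let $\omega_1,\ldots,\omega_r$, with $r=\binom{M-p}{q+1}$, be orthonormal right singular vectors for the $r$ smallest singular values of the truncated matrix. Second, form the $M\times M$ matrix
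\[
Q_{mm'}=\sum_{j=1}^r\langle\iota_m\omega_j,\iota_{m'}\omega_j\rangle,
\]
where $\iota_m$ is contraction with the $m$th coordinate. For $q=1$, this is $\sum_j\omega_j\omega_j'$, with each $\omega_j$ viewed as an antisymmetric matrix. At the population responses the range of $Q$ is $N$. Third, define $\mathcal S(b,a)=Wb+WQa$ on $\R^M\times\ell^2_M$, and choose the weights of smallest norm that enforce the rule:
\begin{equation}
(b,a)=-(\Pol\mathcal S)^\top\bigl[\Pol\mathcal S(\Pol\mathcal S)^\top\bigr]^{-1}\Pol w^0,\qquad
\Phi(w^0,W)=w^0+\mathcal S(b,a),
\label{eq:phi}
\end{equation}
where $\top$ denotes the adjoint.

\begin{proposition}[A smooth formula for the counterfactual]
\label{prop:smooth}
Under Assumptions~\ref{ass:linear} and~\ref{ass:est}, $\Phi(w^0,W)$ is the only solution of $\Pol w=0$ in $w^0+\widehat\K$, and so equals $w^*$ whenever $w^*$ exists. The map $\Phi$ is defined and infinitely differentiable from an $\ell^1$ neighborhood of $(w^0,W)$ into $\ell^2_n$. In a regular economy with $M\geq p+q+1$, the conditions on $W$ in Assumption~\ref{ass:est}(i) and (ii) hold on a set that is $\ell^1$-open and dense among the geometrically decaying menus.
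\end{proposition}

The neighborhood in this proposition includes responses that fail the test, such as estimated ones. This gives two consequences.

\begin{corollary}[Sampling error and misspecification]
\label{cor:rate}
Suppose Assumptions~\ref{ass:linear} and~\ref{ass:est} hold and $\K=\widehat\K$.
\begin{enumerate}
\item If $\sqrt T\{(\widehat w^0,\widehat W)-(w^0,W)\}$ converges in distribution in $\ell^1$ to a Gaussian element $Z$, then $\sqrt T\{\Phi(\widehat w^0,\widehat W)-w^*\}$ converges in distribution in $\ell^2_n$ to the Gaussian element $D\Phi(w^0,W)Z$.
\item Let $\K=\Theta\ell^2_q$ with $\Theta$ bounded and injective. There are constants $C$ and $\varepsilon_0>0$ with the following property. Consider any economy $\widetilde\Theta\ell^2_q$, of any forward dimension, with data $(\widetilde w^0,\widetilde W)$ such that
\[
\|\widetilde\Theta-\Theta\|+\|\widetilde w^0-w^0\|_1+\|\widetilde W-W\|_1\leq\varepsilon\leq\varepsilon_0.
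\]
It has a unique counterfactual $\widetilde w^*$, and $\|\Phi(\widetilde w^0,\widetilde W)-\widetilde w^*\|_2\leq C\varepsilon$.
\end{enumerate}
\end{corollary}

Appendix~\ref{app:est} proves both results. The premise of part (i) holds when the responses come from a correctly specified, stable, finite-order time-series model with asymptotically normal parameter estimates. The number $r$ can be estimated consistently by counting the singular values below $T^{-1/4}$. Part (ii) applies to heterogeneous-agent economies whose sequence-space Jacobians \citep{auclert2021} are close to those of the reference economy. Both parts are local, and $C$ can be large when the shocks are nearly collinear.

\section{Applications}
\label{sec:app}

We apply the results to a standard monetary model and then to the panel design that motivated them.

\subsection{Monetary policy in the New Keynesian model}

Let $w=(i,y,\pi)$ collect the interest rate, the output gap, and inflation, with
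\[
y_t=\E_ty_{t+1}-\sigma(i_t-\E_t\pi_{t+1}),\qquad\pi_t=\kappa y_t+\beta\E_t\pi_{t+1},
\]
and $\sigma,\kappa,\beta>0$. After an announcement these equations become
\[
(1-L)y+\sigma\pi-\sigma Li=y_0+\sigma\pi_0,\qquad(\beta-L)\pi+\kappa Ly=\beta\pi_0.
\]
This is \eqref{eq:regular} with $B=I_2$. Any inflation path is feasible, so $(y_0,\pi_0)$ is unrestricted. Hence $p=2$ and $\K$ has rank three. The neutral shocks are those that move neither output nor inflation on impact.

Suppose the baseline is a determinate Taylor rule, and that the researcher knows only that the economy is regular with $p\leq2$. By Proposition~\ref{prop:single}, any four autoregressive monetary shocks of different persistence identify the effects of every determinate rule. So do the contemporaneous shock and the first three news shocks. These menus also satisfy Assumption~\ref{ass:est}(i) and (ii). By Propositions~\ref{prop:lower} and~\ref{prop:single}, three such shocks identify no determinate counterfactual outside their span. Date-0 offsets alone would need infinitely many shocks to cover all rules.

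\subsection{Forward-looking partial-equilibrium effects}

In \citet{wangzhang2026}, unit $i$ has exposure $s_{ig}$ to an aggregate treatment $G_t$, and its outcome $Y_{it}$ also depends on aggregate confounders $R_t$. Exposures are independent of the aggregate process, and $\Var(s_{ig})>0$. Let $y_t$ be the population slope of $Y_{it}$ on $s_{ig}$ at date $t$, and set $w=(R,G,y)$. The $q$ confounders play the role of instruments, and the treatment shock is the shock of interest. The rule $\Pol w=R$ holds the whole confounder path fixed, both ex post and in expectation. The forward-looking partial-equilibrium effect is $y^*_h/G^*_0$.

Let $z_{g,t}$ be a mean-zero proxy for the treatment shock, and let $z_{r,t}$ collect $M$ mean-zero proxies for confounder shocks. Each proxy is correlated only with date-$t$ shocks of its own type and satisfies panel exclusion, that is, its product with exposure is uncorrelated with the unit-level disturbances. Up to scale, the responses are $w^0_j=\E[w_{t+j}z_{g,t}]$ and $W_j=\E[w_{t+j}z_{r,t}']$, and these covariances vanish for $j<0$.

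\begin{corollary}[HELP-IV without a full menu of news]
\label{cor:help}
Suppose Assumptions~\ref{ass:linear} and~\ref{ass:est} hold, $w^*$ exists, and $G^*_0\neq0$. With $(b,a)$ from \eqref{eq:phi}, let
\begin{equation}
z^*_{t,h}=z_{g,t}+b'z_{r,t}+\sum_{s=0}^h(Qa_s)'z_{r,t+s}.
\label{eq:instrument}
\end{equation}
In the regression of $Y_{i,t+h}$ on $s_{ig}G_t$ with unit and time effects, the population IV coefficient with instrument $s_{ig}z^*_{t,h}$ equals $y_h^*/G_0^*$, for every $h\geq0$.
\end{corollary}

Appendix~\ref{app:help} contains the proof. Wang and Zhang use future-dated proxies only when outcomes are backward-looking. Instrument \eqref{eq:instrument} shows that their neutral combinations remain valid when outcomes are forward-looking. The treatment may respond to current and expected confounders.

In their specification, there is one confounder, and $y_t$ depends on lagged variables and on expectations of $G$ and $R$ up to $F$ periods ahead. Suppose the treatment follows a stable backward-looking rule in $R$ and its own shock. Multiplying the outcome equation by $L^F$ gives \eqref{eq:regular} with $B\R^{\bar p}$ the polynomials of degree below $F$ in that equation, so $p\leq F$. Their exact result up to horizon $\bar h$ uses at least $\bar h+F+1$ confounder shocks. Proposition~\ref{prop:main} needs $F+2$, for all horizons.

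If these two features of the model are known, the test is unnecessary and $F+1$ shocks suffice. It is enough that their effects on $R_0,\ldots,R_F$ form a nonsingular matrix, because the combination that leaves $R_0,\ldots,R_{F-1}$ unchanged is neutral (Appendix~\ref{app:help}). The main forward-looking simulation of Wang and Zhang has $F=2$ and three such shocks. They treat it as under-identified, but with this knowledge it identifies the exact effect at every horizon. Their two-region New Keynesian model, in which agents look infinitely far ahead, involves forecasts of only three variables. Its forward dimension is therefore at most three.

\section{Conclusion}
\label{sec:concl}

The number of shocks needed for Lucas-robust counterfactuals is set by the number of forecast errors in the private sector. With $p\geq1$ forecast errors and $q$ instruments, the exact threshold for generic identification is $p+q+1$. For generic shocks, the responses themselves show whether the threshold has been reached. When it has, repeated surprises in the neutral directions and date-0 offsets together reproduce every news shock.

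Two questions remain open. One is inference that stays valid when the singular values of the cross-product matrix are poorly separated. The other is the best approximation that a given number of shocks can achieve when the forward dimension is infinite.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\titleformat{\section}{\normalfont\Large\scshape\filcenter}{Appendix \thesection.}{0.7em}{}

\section{Proofs of the identification results}

\subsection{Preliminaries}
\label{app:prelim}

\emph{Geometric decay.} Let $\Geo$ be the ring of real power series with radius of convergence above one. A nonzero element has finitely many zeros in the closed unit disc, so it is a real polynomial times a unit. Hence $\Geo$ is a principal ideal domain, and matrices over $\Geo$ have a Smith form. In particular, if a matrix $X$ over $\Geo$ has full column rank on the closed disc, its invariant factors are units, and $X$ can be completed to a square matrix that is invertible over $\Geo$. A square-summable ratio of two elements of $\Geo$ has no pole in the closed disc, and so belongs to $\Geo$.

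\emph{Assumption~\ref{ass:linear}.} Suppose $J$ is a $q\times n$ matrix over $\F$ such that $J\K$ contains all vectors of polynomials. If a subspace of finite codimension in $\K$ had rank below $q$, then $gJ$ would annihilate it for some nonzero row $g\in\F^q$, and $gJ\K$ would be finite-dimensional. But $gJ\K$ contains $g_jL^t$ for all $j$ and $t$. So the rank requirement holds.

\emph{Genericity.} Finitely many generic properties hold together generically, since a product of nonzero polynomials on a linear space is nonzero. Let $T_W$ be a linear map from a fixed finite-dimensional space to vectors over $\F$, each of whose coefficients is a polynomial in finitely many entries of $W$. Then $T_W$ attains its maximal real rank for generic $W$, because a nonzero minor of its coefficient array witnesses that rank. We use both facts freely.

\begin{lemma}[Meaning of genericity]
\label{lem:generic}
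Let $g$ be a polynomial in finitely many entries of $W$ that does not vanish on all of $\K^M$. Then $\{g\neq0\}$ is open and dense in $\K^M$. Suppose that $\K=\Theta\ell^2_q$ with $\Theta$ bounded, and that $w^m=\Theta\nu^m$. For all large $H$, $g\neq0$ for Lebesgue-almost all loadings $\nu^m$ supported on horizons $0,\ldots,H$. Also, $g\neq0$ with probability one if the entries of $\nu^1,\ldots,\nu^M$ are independent, have densities, and are square-summable almost surely.
\end{lemma}

\begin{proof}
Openness follows from continuity. On the line joining any menu to one with $g\neq0$, $g$ has finitely many zeros, which gives density. Let $\tau$ truncate paths to the horizons on which $g$ depends. The map $\tau\Theta$ is continuous with finite-dimensional range, and finitely supported loadings are dense. So for large $H$, loadings on $0,\ldots,H$ already generate $\tau\K$. For any fixed value of the later loadings, $g$ is then a nonzero polynomial in the earlier ones. Its zero set is null, and Fubini's theorem completes the proof.
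\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}
\label{app:structure}

\begin{proof}
(i) Among the square-summable solutions $(w,x)$ of $\Gamma_ww+\Gamma_xx\in\Pi\R^{\bar p}$, those with a zero right side have codimension at most $\bar p$. They lie in the kernel of $[\Gamma_w\ \Gamma_x]$, which has rank $q$. Projecting on $w$ gives $p\leq\bar p$.

Under the condition on $\Gamma_x$, there is an invertible $U$ over $\Geo$ with $U\Gamma_x=[I\ 0]'$. Multiply the system by $U$. The upper block determines a square-summable $x$ from any $(w,\eta_0)$. The lower block has $n-q$ rows, has full row rank, and does not involve $x$. It is of the form \eqref{eq:regular}.

(ii) By the Smith form, there is a matrix $[\Xi\ \Xi_c]$, invertible over $\Geo$, with $A\Xi=0$ and $D=A\Xi_c$ nonsingular over $\F$. Each path is uniquely $\Xi a+\Xi_ce$ with $a$ and $e$ square-summable. It lies in $\K$ if and only if $De\in B\R^{\bar p}$. These $e$ form a space of dimension $\dim A\K\leq\bar p$. They are square-summable ratios of elements of $\Geo$, and so decay geometrically. Let the columns of $\Psi$ be a basis of this space, and put $\Lambda=\Xi_c\Psi$. This gives the unique representation \eqref{eq:basis}.

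Taking for $J$ the first $q$ rows of $[\Xi\ \Xi_c]^{-1}$ verifies Assumption~\ref{ass:linear}. The space $\ker A$ has rank $q$ and meets $\K$ in codimension $\dim A\K<\infty$. So it is the neutral space, and $p=\dim A\K$. For any basis, $\Xi\ell^2_q$ has rank $q$ and finite codimension in $\K$, so $V=\Xi\F^q$. Since $\Xi$ has a left inverse over $\Geo$, $V\cap\ell^2_n=\Xi\ell^2_q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
\label{app:main}

For $\beta\in\ext k\R^M$, write $W\beta\in\ext k\F^n$ for its image under the map $c_1\wedge\cdots\wedge c_k\mapsto Wc_1\wedge\cdots\wedge Wc_k$. Thus $\Cw\omega=W\omega$. For a linear functional $\gamma$ on $\R^M$, contraction is defined by
\[
\iota_\gamma(c_1\wedge\cdots\wedge c_k)=\sum_{j=1}^k(-1)^{j-1}\gamma(c_j)\,c_1\wedge\cdots\wedge\widehat{c_j}\wedge\cdots\wedge c_k,
\]
where the hat marks an omitted factor. We use two standard facts, both of which follow by choosing an adapted basis.
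\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item For $k\geq1$, $\iota_\gamma\beta=0$ for all $\gamma$ in a set of functionals if and only if $\beta\in\ext kN_0$, where $N_0$ is their common kernel.
\item For nonzero $\alpha\in\ext{k-1}\F^n$, the set $\{v\in\F^n:v\wedge\alpha=0\}$ has rank at most $k-1$.
\end{enumerate}

\begin{lemma}[Generic independence of cross products]
\label{lem:wedge}
Let $k\geq0$, and suppose every subspace of finite codimension in $\K$ has rank at least $k$. Let $\psi_1,\ldots,\psi_r\in\F^{d}$ be linearly independent over $\R$. For generic menus, the real-linear map
\[
T_W:\bigl(\ext k\R^M\bigr)^r\to\F^{d}\otimes_\F\ext k\F^n,\qquad
T_W(\beta_1,\ldots,\beta_r)=\sum_{i=1}^r\psi_i\otimes W\beta_i,
\]
is injective.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the claim is the independence of the $\psi_i$. Let $k\geq1$. Choose a menu $W$ at which $T_W$ has maximal real rank and the claim for $k-1$ holds. Both properties are generic, so such a menu exists. It suffices to show that $T_W$ is injective at this menu.

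Suppose that $T_W\beta=0$ with $\beta\neq0$. By (E1), there is a coordinate $m$ such that the contractions $\iota_m\beta_i$ are not all zero. For $v\in\K$, let $W_t\in\K^M$ be the menu with $w^m$ replaced by $w^m+tv$. Then
\[
T_{W_t}\beta=t\,\mathcal Lv,\qquad\text{where}\qquad\mathcal Lv=\sum_i\psi_i\otimes(v\wedge W\iota_m\beta_i).
\]
We claim that $\mathcal Lv$ lies in the range of $T_W$. Let $T_Wu_1,\ldots,T_Wu_\varrho$ be a basis of that range. If the claim failed, these vectors and $\mathcal Lv$ would be independent. Then $T_{W_t}u_1,\ldots,T_{W_t}u_\varrho$ and $\mathcal Lv$ would be independent for small $t$, since a minor is continuous in $t$. For $t\neq0$ all of them lie in the range of $T_{W_t}$, which contradicts maximality.

The linear map $\mathcal L$ thus has finite-dimensional range, and it vanishes on a subspace $\K'$ of finite codimension in $\K$. By the induction hypothesis, $\sum_i\psi_i\otimes W\iota_m\beta_i\neq0$. One of its $d$ components is therefore a nonzero $\alpha\in\ext{k-1}\F^n$. The same component of $\mathcal Lv$ is $v\wedge\alpha$, so $v\wedge\alpha=0$ for all $v\in\K'$. By (E2), $\K'$ has rank at most $k-1$, contrary to the hypothesis.
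\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: infinite forward dimension.} If $p=\infty$, every subspace of finite codimension in $\K$ has rank at least $q+1$. Lemma~\ref{lem:wedge}, with $k=q+1$, $r=d=1$, and $\psi_1=1$, shows that $\Cw$ is generically injective.

\emph{Step 2: the kernel.} Let $p<\infty$. Fix a matrix $A$ over $\F$ with kernel $V$ and a real basis $\psi_1,\ldots,\psi_p$ of $A\K$. Write $AWc=\sum_i\gamma_i(c)\psi_i$, so that $N$ is the common kernel of the functionals $\gamma_i$. The map $c\mapsto AWc$ has real rank $\min\{M,p\}$ for some menu, hence for generic menus. So generically $\dim N=\max\{M-p,0\}$.

We have $\ext{q+1}N\subset\ker\Cw$ because $V$ has rank $q$. For the converse we may assume $p\geq1$. Consider the $\F$-linear map
\[
\partial(v_0\wedge\cdots\wedge v_q)=\sum_{j=0}^q(-1)^jAv_j\otimes(v_0\wedge\cdots\wedge\widehat{v_j}\wedge\cdots\wedge v_q).
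\]
It is well defined because the right side is multilinear and alternating, and it satisfies
\[
\partial(W\omega)=\sum_{i=1}^p\psi_i\otimes W\iota_{\gamma_i}\omega.
\]
Let $W\omega=0$. For generic menus, Lemma~\ref{lem:wedge} with $k=q$ gives $\iota_{\gamma_i}\omega=0$ for all $i$. The generic set in that lemma does not depend on the $\gamma_i$, because the lemma covers all $(\beta_1,\ldots,\beta_p)$ at once. By (E1), $\omega\in\ext{q+1}N$. Hence $\ker\Cw=\ext{q+1}N$. This space is nonzero exactly when $M-p\geq q+1$, which with Step 1 proves (i).

\emph{Step 3: reconstruction.} Let $M\geq p+q+1$. Lemma~\ref{lem:wedge} with $k=q$ and $r=1$ shows that, generically,
\begin{equation}
Wc_1,\ldots,Wc_q\text{ have rank $q$ whenever $c_1,\ldots,c_q$ are linearly independent.}
\label{eq:anyq}
\end{equation}
So $WN$ spans $V$ over $\F$. By (E1), a functional vanishes on $N$ if and only if its contraction annihilates $\ext{q+1}N$. Thus the kernel of $\Cw$ determines $N$, and with it $V$ and $p$.

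Since $\dim N=M-p$, we have $AW\R^M=A\K$, that is, $\K\subset W\R^M+V$. Hence $\K\subset\widehat\K$. In a regular economy, $V\cap\ell^2_n\subset\K$ by Proposition~\ref{prop:structure}, which gives equality. This proves (ii).

\emph{Step 4: rival economies.} Let $\K'$ be as in (iii), with matrices $A'$ and $B'$ in \eqref{eq:regular}, and let $N'=\{c:A'Wc=0\}$. Since $\dim A'\K'\leq M-q-1$, we have $\dim N'\geq q+1$. The space $\ker A'$ has rank $q$, so
\[
\ext{q+1}N'\subset\ker\Cw=\ext{q+1}N.
\]
Any functional that vanishes on $N$ therefore annihilates $\ext{q+1}N'$ by contraction, and so vanishes on $N'$. Hence $N'\subset N$. By \eqref{eq:anyq}, $WN'$ has rank $q$. It lies in both $V$ and $\ker A'$, so these spaces are equal.

Finally, any $w\in\K$ equals $Wc+v$ with $v\in V$. Then $A'w=A'Wc\in A'\K'$, and $w\in\K'$ by \eqref{eq:regular}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
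\label{app:lower}

\begin{proof}
\emph{Openness.} Basic menus exist by Proposition~\ref{prop:structure}, and each is $[\Xi\ \Lambda]$ times an invertible constant matrix. A geometrically decaying menu can be written as $\Xi\alpha+\Lambda\gamma$, with $\alpha$ over $\Geo$ and $\gamma$ constant, both depending continuously on the menu in $\ell^1$. Near $[\Xi\ \Lambda]$, $\alpha$ is close to $[I\ 0]$ and $\gamma$ is close to $[0\ I]$. A constant column operation close to the identity restores $\gamma=[0\ I]$. The menu becomes $[\Xi\alpha_1,\ \Xi\alpha_2+\Lambda]$, with $\alpha_1$ close to $I$ and hence invertible over $\Geo$. This is again a basis.

\emph{The rivals.} Let $W$ have the span of $[\Xi\ \Lambda]$. Complete $\Xi$ to a matrix $[\Xi\ \Xi_c]$ that is invertible over $\Geo$. For a constant $p\times q$ matrix $E$, set
\[
\Xi_\varepsilon=\Xi+\varepsilon\Lambda E,\qquad\K_\varepsilon=\Xi_\varepsilon\ell^2_q+\Lambda\R^p.
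\]
For small $\varepsilon$, $[\Xi_\varepsilon\ \Xi_c]$ is invertible over $\Geo$. Let $A_\varepsilon$ be the last $n-q$ rows of its inverse. Then $\K_\varepsilon=\{w\in\ell^2_n:A_\varepsilon w\in A_\varepsilon\Lambda\R^p\}$, so $\K_\varepsilon$ is regular with forward dimension at most $p$. It contains the columns of $\Lambda$ and of $\Xi=\Xi_\varepsilon-\varepsilon\Lambda E$, which proves (i).

For any rule $\Pol'$ that is determinate in $\K$, the bounded operator $(a,b)\mapsto\Pol'(\Xi_\varepsilon a+\Lambda b)$ is bijective at $\varepsilon=0$. It is therefore bijective for small $\varepsilon$, with an inverse that is continuous in $\varepsilon$. This proves (ii).

\emph{The counterfactuals differ.} Write the counterfactual in $\K_\varepsilon$ as $w^0+\Xi_\varepsilon a_\varepsilon+\Lambda b_\varepsilon$, so that $a_\varepsilon\to a_0$ in $\ell^2_q$. Let $\Psi=A_0\Lambda$, whose $p$ columns are linearly independent. Suppose that the counterfactual equals $w^*$ along a sequence of nonzero $\varepsilon\to0$. Applying $A_0$ gives
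\[
\varepsilon\Psi Ea_\varepsilon=\Psi(b_0-b_\varepsilon).
\]
So $\Psi Ea_\varepsilon$ lies in the finite-dimensional space $\Psi\R^p$, and so does its limit $\Psi Ea_0$.

Suppose this happens for every $E$. Taking for $E$ the matrices with a single nonzero entry shows that multiplication by each component $f$ of $a_0$ maps $\Psi\R^p$ into itself. Let $\chi$ be the characteristic polynomial of this map. By the Cayley--Hamilton theorem, $\chi(f)\Psi=0$, and hence $\chi(f)=0$ because $p\geq1$. The function $f$ is analytic on the open disc and takes finitely many values, so it is constant. Then $w^*-w^0=\Xi a_0+\Lambda b_0\in W\R^{p+q}$, contrary to the hypothesis. Some $E$ therefore satisfies (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:single}}
\label{app:single}

\begin{proof}
(i) For a spanning menu, $\dim N=M-p$. Let $A'$ belong to a rival, and let $N'=\{c:A'Wc=0\}$, which has codimension at most $\bar p$. In case (a), $N\cap N'$ contains some $c\neq0$. The path $Wc$ is nonzero, so it spans both $V$ and $\ker A'$ over $\F$. The last paragraph of the proof of Proposition~\ref{prop:main} then applies.

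In case (b), change coordinates in $\R^M$ so that the last $M-p$ of them span $N$. Then $w^m=f_m\xi$ for $m>p$, where $\xi$ spans $V$ and the $f_m\in\F$ are linearly independent over $\R$. The vectors $\xi,w^1,\ldots,w^p$ span $\K$ over $\F$, so the rank condition makes them independent over $\F$. Now
\[
\Cw\omega=\sum_{m<m'\leq p}\omega_{mm'}\,w^m\wedge w^{m'}+\sum_{m\leq p}\Bigl(\sum_{m'>p}\omega_{mm'}f_{m'}\Bigr)w^m\wedge\xi.
\]
The exterior products on the right are independent over $\F$. So $\Cw\omega=0$ if and only if $\omega_{mm'}=0$ for all $m\leq p$ and $m'>m$, that is, $\omega\in\ext2N$. Property \eqref{eq:anyq} holds because the responses are linearly independent. Steps 3 and 4 of the proof of Proposition~\ref{prop:main} now apply, since $\bar p\leq M-2$.

(ii) The rule $P_0$ is a bounded bijection from the closed subspace $\K$ onto $\ell^2_1$. It maps $\Xi\ell^2_1$ onto a closed subspace of codimension $p$. Write $P_0\Xi$ as a unit of $\Geo$ times a polynomial $\delta$ with all its zeros in the closed disc. Multiplication by $\delta$ is injective with closed range, so it is bounded below, and $\delta$ has no zero on the unit circle. Its range then has codimension $\deg\delta$, so $\deg\delta=p$.

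The shock paths $\nu^m$ of a standard menu are a basis of $\{f/\chi:\deg f<M\}$, where $f$ is a polynomial, and $\chi=1$ or $\chi=\prod_m(1-\rho_mL)$. In both cases $\chi$ is a unit, so we may rescale $\Xi$ to make $P_0\Xi=\delta/\chi$. The $p$-dimensional space $\{f/\chi:\deg f<p\}$ meets $\delta\ell^2_1$ only in zero, and so complements it. Hence the menu is spanning if $M\geq p$.

The responses decay geometrically: if $P_0(\Xi a+\Lambda b)\in\Geo$, then $a$ is a square-summable ratio of elements of $\Geo$. If $M\geq p+1$, the span of the menu contains $\Xi$, which is the response to $\delta/\chi$ and vanishes nowhere on the closed disc. If $M=p+1$, then $\Xi$ and the responses to $L^j/\chi$, $j<p$, form a basis with the same span as the menu.
\end{proof}

\section{Proofs for estimation and the panel design}

\subsection{Proofs of Proposition~\ref{prop:smooth} and Corollary~\ref{cor:rate}}
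\label{app:est}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{The range of $\mathcal S$.} At the population responses, the $\omega_j$ span $\ext{q+1}N$. We have $c'Qc=\sum_j\|\iota_c\omega_j\|^2$, where $c$ acts as a functional through the inner product. This is zero exactly when $c$ is orthogonal to $N$. So $Q$ has range $N$, the columns of $X=WQ$ span $V$ over $\F$, and the range of $\mathcal S$ lies in $\widehat\K$.

For the converse, take $v\in V\cap\ell^2_n$. Let $\Delta_{IJ}=\det X_{IJ}$ be a nonzero $q\times q$ minor of $X$, with rows $I$ and columns $J$. The columns $X_J$ are a basis of $V$ over $\F$, so Cramer's rule gives
\[
\Delta_{IJ}\,v=X_J\operatorname{adj}(X_{IJ})\,v_I\in X\ell^2_M.
\]
By Assumption~\ref{ass:est}(ii), these minors have no common zero in the closed disc. The maximal ideals of the algebra of absolutely summable complex power series are the kernels of evaluation at points of the closed disc. Hence $\sum g_{IJ}\Delta_{IJ}=1$ for some absolutely summable $g_{IJ}$, whose coefficients we may take to be real. It follows that $v\in X\ell^2_M$, and $\mathcal S$ maps onto $\widehat\K$.

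By Assumption~\ref{ass:est}(iii), $\Pol\mathcal S$ is onto, so $\Pol\mathcal S(\Pol\mathcal S)^\top$ is invertible. Formula \eqref{eq:phi} gives an element of $w^0+\widehat\K$ that satisfies the rule, and determinacy makes it the only one. Since $\K\subset\widehat\K$, it equals $w^*$ when $w^*$ exists.

\emph{Smoothness.} The truncated cross-product matrix is polynomial in $W$. Its $r$ smallest singular values are zero and the others are positive. The orthogonal projector on the span of the $\omega_j$ is therefore smooth near $W$, and $Q$ is linear in this projector. Convolution with an $\ell^1$ sequence is a bounded operator on $\ell^2$ that depends linearly and continuously on the sequence. So $\mathcal S$ is smooth in operator norm. Inversion is smooth on the open set of invertible operators, and hence $\Phi$ is smooth.

\emph{Genericity.} Geometrically decaying menus are dense in $\K^M$ by \eqref{eq:basis}. So the polynomial behind Proposition~\ref{prop:main} does not vanish on all of them, and Assumption~\ref{ass:est}(i) holds on an open and dense set. On this set, write $W=\Xi\alpha+\Lambda\gamma$, where $\gamma$ has rank $p$ and $N=\ker\gamma$. Assumption~\ref{ass:est}(ii) asks that $\alpha$, restricted to $N$, have rank $q$ throughout the closed disc. This condition is open, by compactness and because $N$ varies continuously.

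For density, fix a constant matrix $C_0$ with $q+1$ independent columns in $N$. Any small change in $\alpha C_0$ can be achieved by a small change in $\alpha$, with $\gamma$ fixed. We may therefore assume that $\alpha C_0$ is a $q\times(q+1)$ polynomial matrix of degree at most $d$, with $d\geq1$. Consider the two minors obtained by deleting its last or its first column, as polynomials of formal degree $qd$. Their resultant is a polynomial in the coefficients of $\alpha C_0$. It is not identically zero, because at $L^d[I\ 0]+[0\ I]$ the two minors are $L^{qd}$ and $1$. After an arbitrarily small perturbation the resultant is nonzero, the minors have no common zero, and the rank is $q$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Part (i) is the delta method for the differentiable map $\Phi$. For part (ii), $\Pol\Theta$ is a bounded bijection, so $\Pol\widetilde\Theta$ is invertible for small $\varepsilon$. The counterfactual in the perturbed economy is
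\[
\widetilde w^*=\widetilde w^0-\widetilde\Theta(\Pol\widetilde\Theta)^{-1}\Pol\widetilde w^0=w^*+O(\varepsilon).
\]
By Proposition~\ref{prop:smooth}, $\Phi(\widetilde w^0,\widetilde W)=w^*+O(\varepsilon)$ as well. Both constants depend only on the reference economy, its data, and the rule.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:help} and the case of known finite foresight}
\label{app:help}

\begin{proof}[Proof of Corollary~\ref{cor:help}]
For $0\leq j\leq h$, stationarity and the timing of the proxies give
\[
\E[w_{t+j}z^*_{t,h}]=w^0_j+W_jb+\sum_{s=0}^jW_{j-s}Qa_s=\Phi(w^0,W)_j=w^*_j.
\]
Unit and time effects replace exposure by its deviation from the mean. By the independence of exposures and panel exclusion, the reduced-form moment is $\Var(s_{ig})\E[y_{t+h}z^*_{t,h}]$, and the first-stage moment is $\Var(s_{ig})\E[G_tz^*_{t,h}]$. Their ratio is $y_h^*/G_0^*$.
\end{proof}

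Finally, consider one confounder, foresight of $F$ periods, and a backward-looking treatment rule. Suppose the effects of $F+1$ confounder shocks on $R_0,\ldots,R_F$ form a nonsingular matrix. Choose $c$ so that $Wc$ has $R_0=\cdots=R_{F-1}=0$ and $R_F=1$. The treatment rule then gives $G_0=\cdots=G_{F-1}=0$ along $Wc$.

The delayed path $L^sWc$ satisfies the perfect-foresight equations from date $s$ on. It also satisfies them before date $s$, because the expectation terms at those dates involve only values of $R$ and $G$ before $s+F$, which are zero. So $L^sWc\in\K$. Choose $b$ so that $w^0+Wb$ has $R_0=\cdots=R_F=0$. Then choose scalars $a_1,\ldots,a_h$ recursively so that
\[
w^0+Wb+\sum_{s=1}^ha_sL^sWc
\]
has $R_0=\cdots=R_{h+F}=0$. Given the treatment shock, $G_0$ and $y_h$ depend on the confounder path only through these values. They therefore equal $G^*_0$ and $y_h^*$.

\end{document}
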